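\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\kg}{\mathfrak g}
\newcommand{\kn}{\mathfrak n}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\db}{\bar\partial}
\newcommand{\hess}{i\partial\bar\partial}
\newcommand{\Flim}{F_{\rm lim}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
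\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Purity of admissibility]{Purity of admissibility and the nilpotent orbit theorem for complex variations of mixed Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the admissibility of a graded-polarizable complex variation of mixed Hodge structure can be checked in codimension one on any normal space, whatever the singularities of the boundary and whatever the monodromy. In particular it is automatic on the regular locus. The proof rests on a maximum principle for mixed period maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polarization is enough to control a degenerating variation of pure Hodge structure. This is Schmid's nilpotent orbit theorem \cite{Sch73}, which Deng \cite{Den23} and Sabbah--Schnell \cite{SS22} carried over to complex variations with a view to complex mixed Hodge modules. For variations of \emph{mixed} Hodge structure the theorem fails, as the extension of $\bZ(0)$ by $\bZ(1)$ attached to the function $e^{1/t}$ shows. Its conclusions are therefore imposed as an axiom, called \emph{admissibility} \cite{SZ85,Kas86}. For a variation on a Zariski open subset $U$ of a complex space $X$, this is a condition on every punctured disc in $U$ that extends to a disc in $X$ (Definition~\ref{def:adm}). To verify it, one resolves the singularities of $X$ and of $X\setminus U$ and examines every divisor that appears. Our main result says that the exceptional divisors never need to be examined.

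\begin{thmx}\label{main}
Let $X$ be a normal complex space of dimension $n$, let $U\subset X_{\rm reg}$ be the complement of a nowhere dense closed analytic subset of $X$, and let $V$ be a graded-polarizable complex variation of mixed Hodge structure on $U$. Assume that every irreducible component of $X\setminus U$ of codimension one meets a coordinate polydisc $\Delta\times\Delta^{n-1}\subset X_{\rm reg}$, in which $U$ is $\Delta^*\times\Delta^{n-1}$, such that $V$ is admissible on $\Delta^*\times\{w\}$ for a Zariski dense set of $w\in\Delta^{n-1}$. Then $V$ is admissible on $X$.
\end{thmx}

Zariski density refers to the analytic Zariski topology, so countably many discs suffice. If the boundary contains no divisor there is nothing to check, and we get a Koecher principle.

\begin{corx}\label{koecher}
Let $X$ be a normal projective variety and let $U\subset X_{\rm reg}$ be a Zariski open subset whose complement has codimension at least two. Then every graded-polarizable complex variation of mixed Hodge structure on the complex manifold $U^{\rm an}$ is admissible, and its Hodge filtration is algebraic.
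\end{corx}

The proof yields estimates. Put $G=\Gr^WV$, with its Hodge metric $h$. Deligne's bigradings give two canonical smooth isomorphisms $s,\bar s\colon G\to V$. Write $s^{-1}\bar s=1+\sum_{k\ge2}\delta_k$ and $s^{-1}\nabla s=\Gr^W\nabla+\sum_{k\ge1}A_k$, where $\delta_k$ and $A_k$ lower the weight by $k$ (see \S\ref{sec:split}). The mixed counterpart of \cite[Theorems A and B(i),(ii)]{Den23} reads as follows.

\begin{thmx}\label{orbit}
Let $V$ be a graded-polarized complex variation of mixed Hodge structure on $(\Delta^*)^\ell\times\Delta^{n-\ell}$ which satisfies the hypothesis of Theorem~\ref{main} for $X=\Delta^n$. For $\alpha\in\bR^\ell$, let $V_\alpha$ be the Deligne extension, with residues $-R_1,\dots,-R_\ell$, and put $F^p_\alpha=j_*F^p\cap V_\alpha$.
\begin{enumerate}
\item There is a holomorphic isomorphism $G\to V$ which identifies $(G_\alpha,W,F_\alpha)$ with $(V_\alpha,W,F_\alpha)$ for all $\alpha$ at once. In particular the sheaves $\Gr_F^p\Gr^W_mV_\alpha$ are locally free, and $\Psi=\exp(\sum z_jR_j)F(z,w)$ extends holomorphically to $\Delta^n$.
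\item The map $(z,w)\mapsto\exp(-\sum z_jR_j)\Psi(0,w)$ is horizontal.
\item Let $N_j$ be the nilpotent part of $R_j$. For all integers $a_j\ge0$, the operator $\sum a_jN_j$ has a monodromy filtration relative to $W$.
\item Let $\rho=-\log|t_1\cdots t_\ell|$ and let $\omega_P$ be the Poincar\'e metric. Near the origin,
\[
|\delta_k|_h\le C\rho^{k/2},\qquad |A_k|_{h,\omega_P}\le C\rho^{k/2}.
\]
The sheaf $V_\alpha$ consists of the holomorphic sections $v$ with $|s^{-1}v|_h=O(\prod|t_j|^{-\alpha_j-\varepsilon})$ for all $\varepsilon>0$.
\end{enumerate}
\end{thmx}

When $X$ is smooth and $X\setminus U$ has normal crossings, Kashiwara \cite[Theorem 4.5.2]{Kas86} proved that admissibility in codimension one implies admissibility for real variations with quasi-unipotent monodromy; see also \cite{BE14}. His proof uses the linear algebra of commuting nilpotent operators, which is not available for other boundaries. Beyond normal crossings we know of no earlier version of Theorem~\ref{main}, even for integral variations.

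For admissible real variations with unipotent monodromy, parts (i)--(iii) of Theorem~\ref{orbit} are in \cite{Kas86}. In that case estimates like (iv) come from the mixed orbit theorems of Pearlstein \cite{Pea01} and Kato--Nakayama--Usui \cite{KNU08}; see \cite{BP13,HP15}. Arbitrary monodromy along normal crossings is treated in Mochizuki's theory of mixed twistor structures \cite{Moc15}. We use none of these results, nor the decomposition theorem. We do not prove an ${\rm SL}_2$-orbit theorem or a distance estimate in several variables.

The new ingredient is a substitute for the negative curvature of period domains, which is lost in the mixed case. Put
\[
\tau=\max_{k\ge2}|\delta_k|_h^{2/k},
\]
and let $\beta$ be the closed semipositive $(1,1)$-form given by the squared norm of $A_1$.

\begin{thmx}\label{max}
Let $\Sigma$ be a compact connected Riemann surface with non-empty boundary, and let $V$ be a graded-polarized complex variation of mixed Hodge structure on a neighborhood of $\Sigma$. If $\hess\varphi=\beta$, then
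\[
\max_\Sigma\tau\le C\Big(\max_{\partial\Sigma}\tau+\osc_\Sigma\varphi\Big),
\]
where $C$ depends only on the rank of $V$.
\end{thmx}

On a punctured disc we show that $V$ is admissible if and only if $\beta$ has finite mass and $\tau=O(-\log|t|)$. Now suppose that the boundary is a hypersurface $\{f=0\}$. On a curve inside a Milnor fiber $\{f=c\}$ the function $-\log|f|$ is constant, and the boundary of the curve can be kept away from the singular locus of $\{f=0\}$. Theorem~\ref{max} therefore carries the bound on $\tau$ from the smooth points of the hypersurface to the singular ones.

Several of the tools have a history. The rescaling of the Hodge metric by weights comes from \cite{KNU08}, and a close variant of $\tau$ appears in \cite{HP15}. The form $\beta$ is the curvature of Hain's biextension metric, whose semipositivity is proved in \cite{Hai13,PP19}. A different criterion for admissibility on a curve in terms of Deligne's bigrading is due to Kaplan--Pearlstein \cite{KP03}.

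We end with two applications. First, Corollary~\ref{koecher} applies to neat arithmetic quotients of irreducible bounded symmetric domains of dimension at least two, and to fine moduli spaces of curves of genus $g\ge3$ with level structure, through their Baily--Borel and Satake compactifications. On such a variety, every analytic graded-polarizable integral variation of mixed Hodge structure has a definable period map \cite{BBKT24} and mixed Hodge structures on its cohomology \cite{Sai90}. Every horizontal holomorphic normal function on it has an algebraic zero locus \cite{BP13,BPS10}. Second, the discriminant of a very ample linear system is irreducible, but in general far from having normal crossings. By Theorem~\ref{main}, a variation on its complement is admissible as soon as it is admissible near one smooth point of the discriminant.

\section{Preliminary}

\subsection{Complex variations of mixed Hodge structure}
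A \emph{graded-polarized complex variation of mixed Hodge structure} on a complex manifold, or a \emph{variation} for short, consists of the following data:
\begin{enumerate}[label=(\alph*)]
\item a flat bundle $(V,\nabla)$ with a finite increasing flat filtration $W$;
\item finite decreasing filtrations $F$ and $\bar F$ by smooth subbundles, such that $\nabla^{0,1}$ preserves $F^p$ and sends $\bar F^q$ into $\bar F^{q-1}$, while $\nabla^{1,0}$ preserves $\bar F^q$ and sends $F^p$ into $F^{p-1}$;
\item a flat hermitian form $Q$ on each $G_m=\Gr^W_mV$.
\end{enumerate}
We require $F$ and $\bar F$ to induce a Hodge structure $G_m=\bigoplus_{p+q=m}G^{p,q}$ polarized by $Q$. Thus the decomposition is $Q$-orthogonal, and $h=(-1)^pQ$ is positive definite on $G^{p,q}$.

The flat connection of $G=\bigoplus G_m$ is $\nabla_0=\partial+\db+\theta+\theta^*$. Here $\partial+\db$ is unitary and preserves each $G^{p,q}$, and $\theta$ is the Higgs field. The complex conjugate bundle, with the roles of $F$ and $\bar F$ exchanged, is again a variation, denoted by $\overline V$. A real variation is isomorphic to its conjugate.

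Write $\End G=\bigoplus\kg^{a,b}$, where $\kg^{a,b}$ sends $G^{p,q}$ to $G^{p+a,q+b}$. Symbols such as $\{a\ge0\}$ stand for the sum of the corresponding $\kg^{a,b}$, and $x_{a\ge0}$ is the projection of $x$ to that sum. The component of $x$ with $a+b=-k$ is written $x_k$. For $\lambda>0$ put $h_\lambda=\bigoplus\lambda^mh|_{G_m}$. The associated Hilbert--Schmidt norm is submultiplicative, and
\[
|x|_\lambda^2=\sum_k\lambda^{-k}|x_k|^2 .
\]
Note that $h_\lambda$ is the Hodge metric of another graded polarization of the same variation.

\subsection{The Deligne splitting}\label{sec:split}
A \emph{splitting} is an isomorphism $G\to V$ which sends $G_m$ into $W_m$ and induces the identity on $\Gr^W$. It is an \emph{$F$-splitting} if it preserves $F$, and likewise for $\bar F$. The nilpotent algebra $\kn=\{a+b<0\}$ is the orthogonal sum of the subalgebras
\[
\kn_+=\kn\cap\{a\ge0\},\qquad\Lambda=\{a<0,\ b<0\},\qquad\kn_-=\kn\cap\{b\ge0\}.
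\]

\begin{lem}\label{lem:factor}
Every $g\in1+\kn$ can be written uniquely as $g=g_+ug_-^{-1}$ with $g_\pm\in1+\kn_\pm$ and $u\in1+\Lambda$. The $\lambda$-norms of the factors and of their inverses are bounded in terms of $|g|_\lambda$ and the rank.
\end{lem}
\begin{proof}
In weight $-k$, the equation $g_+u=gg_-$ says that $(g_+)_k+u_k-(g_-)_k$ equals $g_k$ plus products of components of smaller index. This determines the three summands inductively and bounds them.
\end{proof}

Choose locally an $F$-splitting $\sigma$ and an $\bar F$-splitting $\bar\sigma$, and factor $\sigma^{-1}\bar\sigma=g_+ug_-^{-1}$. The splittings
\[
s=\sigma g_+,\qquad\bar s=\bar\sigma g_-
\]
form the only pair of an $F$-splitting and an $\bar F$-splitting with $u=s^{-1}\bar s\in1+\Lambda$. They are therefore smooth and globally defined. This construction is due to Deligne \cite{Del94}. We put $\delta=u-1$; for a real variation, $\log u$ is a constant multiple of the invariant usually denoted by this letter.

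Define $\kn$-valued one-forms $A$ and $B$ by $s^{-1}\nabla s=\nabla_0+A$ and $\bar s^{-1}\nabla\bar s=\nabla_0+B$. Fix coordinate vector fields $\partial/\partial z_i$ and $\partial/\partial\bar z_j$. We write $A',B'$ for the contractions with the first and $A'',B''$ for the contractions with the second. The corresponding covariant derivatives for $\nabla_0$ on $\End G$ are written $\partial+\Theta$ and $\db+\Theta^*$. Here $\Theta=[\theta,\cdot\,]$ has bidegree $(-1,1)$ and $\Theta^*=[\theta^*,\cdot\,]$ has bidegree $(1,-1)$. All four operators are derivations, $[\db,\Theta]=[\partial,\Theta^*]=0$, and for $i=j$ the operator $\Theta^*$ is the adjoint of $\Theta$. From $\bar s=su$ we get
\begin{equation}\label{eq:gauge}
\partial\delta+\Theta\delta=uB'-A'u,\qquad\db\delta+\Theta^*\delta=uB''-A''u .
\end{equation}

\begin{lem}\label{lem:structure}
\leavevmode
\begin{enumerate}
\item We have $A'\in\{a=-1\}$, $A''\in\kn_+$, $B'\in\kn_-$, $B''\in\{b=-1\}$, and $A_1=B_1$.
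\item We have
\begin{align*}
\db A'&=\Theta(A''_{a=0})+[A',A'']_{a=-1},&
\partial A''&=\Theta^*A'-\Theta(A''_{a\ge1})-[A',A'']_{a\ge0},\\
\partial B''&=\Theta^*(B'_{b=0})-[B',B'']_{b=-1},&
\db B'&=\Theta B''-\Theta^*(B'_{b\ge1})+[B',B'']_{b\ge0}.
\end{align*}
\item There is a closed $(1,1)$-form $\beta$ whose restriction to any disc with coordinate $z$ is $(|A_1'|^2+|A_1''|^2)\,i\,dz\wedge d\bar z$.
\end{enumerate}
\end{lem}
\begin{proof}
Transversality gives $A'\in\{a\ge-1\}$, $A''\in\kn_+$, $B'\in\kn_-$ and $B''\in\{b\ge-1\}$. Since $\kn_-\subset\{a\le-1\}$, the first equation in \eqref{eq:gauge} shows that $A'=(uB'-\partial\delta-\Theta\delta)u^{-1}$ lies in $\{a\le-1\}$. The second one shows in the same way that $B''\in\{b\le-1\}$. As $\delta_1=0$, they also give $A_1=B_1$.

Flatness means that $(\partial+\Theta)A''-(\db+\Theta^*)A'+[A',A'']=0$. Projecting to $\{a=-1\}$ and to $\{a\ge0\}$ gives the first line of (ii). The second line follows from the same equation for $B$.

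The bundle $\bigoplus_m\Hom(G_m,G_{m-1})$ has a flat hermitian form $Q$, equal to $(-1)^a$ times the metric on $\kg^{a,b}$. By (i), $A_1'\in\kg^{-1,0}$ and $A_1''\in\kg^{0,-1}$. Hence $\beta=-iQ(A_1,A_1)$ is a $(1,1)$-form with the stated restrictions. It is closed because the weight $-1$ part of the flatness equation is $\nabla_0A_1=0$.
\end{proof}

By uniqueness, $s$ and $\bar s$ are compatible with pullbacks, direct sums and the subquotients $W_m/W_{m'}$. In particular, $\beta$ is the sum of the forms attached to the variations $W_m/W_{m-2}$, and these have $\delta=0$. Passing to $\overline V$ exchanges $s$ and $\bar s$. It does not change $\beta$, and it changes $\tau$ by a bounded factor.

\subsection{Deligne extension and the pure case}
We follow the conventions of \cite{Den23}. On $(\Delta^*)^\ell\times\Delta^{n-\ell}$, with coordinates $(t,w)$, write $t_j=e^{z_j}$ and $y_j=-\log|t_j|$. Let $V^\nabla$ be the space of multivalued flat sections of a flat bundle $V$. We regard sections of $V$ as $V^\nabla$-valued functions of $(z,w)$. Estimates for such functions are understood on \emph{strips}, that is, for $y_j\ge1$ and bounded $\operatorname{Im}z_j$, locally uniformly in $w$.

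Write the monodromies as $T_j=T_{j,s}e^{2\pi iN_j}$ with $T_{j,s}$ semisimple and $N_j$ nilpotent, and assume that their eigenvalues have modulus one. For $\alpha\in\bR^\ell$, let $2\pi iR_j$ be the logarithm of $T_j$ for which $R_j$ has eigenvalues in $(\alpha_j-1,\alpha_j]$. The Deligne extension $V_\alpha$ is generated by the sections $\exp(-\sum z_jR_j)v$ with $v\in V^\nabla$. Equivalently, it consists of the holomorphic sections which are $O(\prod|t_j|^{-\alpha_j-\varepsilon})$ on strips for all $\varepsilon>0$. The functor $V\mapsto V_\alpha$ is exact. A holomorphic bundle map $V\to V'$ is a section of $\Hom(V,V')_0$ if and only if it sends $V_\alpha$ into $V'_\alpha$ for every $\alpha$.

Given an increasing filtration $M$ of a vector space, we choose a grading which splits it and a norm, and we put $\|v\|_y^2=\sum_jy^j|v_{(j)}|^2$, where $v_{(j)}$ is the component of degree $j$. For $y\ge1$, other choices change this norm by a bounded factor.

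\begin{thm}\label{thm:pure}
Let $G$ be a polarized complex variation of Hodge structure of weight $m$.
\begin{enumerate}
\item If the base is $\Delta^n$, then on each compact subset $|\theta|$ is bounded by a constant depending only on that subset and the rank.
\item If the base is $(\Delta^*)^\ell\times\Delta^{n-\ell}$, then the eigenvalues of the $T_j$ have modulus one, and $F^p_\alpha=j_*F^p\cap G_\alpha$ is a subbundle of $G_\alpha$ for all $p$ and $\alpha$.
\item Let the base be $\Delta^*$, and let $M$ be the monodromy filtration of $N$ centered at $m$. Then $y^mh$ and $\|\cdot\|_y^2$ are mutually bounded on strips.
\item In the situation of \textup{(iii)}, $e^{zN}F(z)$ converges to a filtration $\Flim$ as $y\to\infty$. The pair $(M,\Flim)$ underlies a complex mixed Hodge structure for which $N$ is a morphism of type $(-1,-1)$.
\end{enumerate}
\end{thm}

The statement on $F^p_\alpha$ is \cite[Theorem A]{Den23}. The others are proved in \cite{SS22}, and they go back to \cite{Sch73} for integral variations. The convergence in (iv) is exponential: on strips,
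\begin{equation}\label{eq:kappa}
F(z)=e^{-zN}\kappa(z)\Flim,\qquad\kappa(z)=1+O(e^{-\eta y})\in{\rm GL}(G^\nabla),
\end{equation}
for some $\eta>0$. Indeed, let $S$ be the semisimple part of $R$. By (ii) we have $e^{zN}F(z)=e^{-zS}(1+O(t))\Psi(0)$. The eigenvalues of $S$ differ by less than one, and $e^{-zS}\Psi(0)$ converges exponentially, as one sees in Pl\"ucker coordinates.

\subsection{Admissibility}

\begin{dfn}\label{def:adm}
A variation $V$ on $\Delta^*$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}[label=(\alph*)]
\item For all $p,m,\alpha$, the map $F^p_\alpha(W_m)\to F^p_\alpha(G_m)$ is surjective at the origin.
\item Condition (a) holds for $\overline V$.
\item There is a filtration $M$ of $V^\nabla$ with $NM_j\subset M_{j-2}$ which induces on each $G_m^\nabla$ the monodromy filtration centered at $m$.
\end{enumerate}
For $U\subset X$ as in Theorem~\ref{main}, a variation $V$ on $U$ is \emph{admissible on $X$} if $\iota^*V$ is admissible for every holomorphic map $\iota\colon\Delta\to X$ with $\iota(\Delta^*)\subset U$.
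\end{dfn}

The filtration $M$ is unique \cite{SZ85}, so it is stable under $T_s$. For real variations with unipotent monodromy, the definition is that of \cite{SZ85,Kas86}. Theorem~\ref{thm:onevar} below shows that it is insensitive to base change by $t\mapsto t^k$. Hence it is also the usual one for quasi-unipotent monodromy.

Let $V$ be a variation on $(\Delta^*)^\ell\times\Delta^{n-\ell}$. We call a holomorphic $F$-splitting \emph{regular} if it is a section of $\Hom(G,V)_0$. In flat frames adapted to $W$ its matrix is unipotent, so its inverse is a section of $\Hom(V,G)_0$. It therefore identifies $(G_\alpha,W,F_\alpha)$ with $(V_\alpha,W,F_\alpha)$ for all $\alpha$.

We shall argue several times by induction on the number of weights, with the following notation:
\begin{equation}\label{eq:ind}
m=\text{the highest weight of }V,\qquad V'=W_{m-1},\qquad H=\Hom(G_m,V').
\end{equation}
A \emph{lift} is a map $G_m\to V$ which induces the identity of $G_m$. Two lifts differ by an element of $H$.

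Suppose that $V'$ has a regular splitting. It identifies $H$ with $\bigoplus_{m'<m}\Hom(G_m,G_{m'})$, compatibly with $F$ and with the Deligne extensions. By Theorem~\ref{thm:pure}(ii), the sheaf $\cQ=H_0/(j_*F^0H\cap H_0)$ is locally free on $\Delta^n$. Choose a lift $\tilde e$ which is a section of $\Hom(G_m,V)_0$, and put
\begin{equation}\label{eq:nu}
\nu=(s|_{G_m}-\tilde e)\bmod F^0H .
\end{equation}
Here $s|_{G_m}$ may be replaced locally by any holomorphic lift preserving $F$. So $\nu$ is a holomorphic section of $\cQ$ over $(\Delta^*)^\ell\times\Delta^{n-\ell}$.

\begin{lem}\label{lem:nu}
\leavevmode
\begin{enumerate}
\item Suppose that $V'$ has a regular splitting. Then $V$ has one if and only if $\nu$ extends holomorphically to $\Delta^n$.
\item A variation on $\Delta^*$ has a regular splitting if and only if it satisfies condition \textup{(a)}.
\item Suppose that for each $j\le\ell$, the restriction of $V$ to the $t_j$-disc satisfies \textup{(a)} for a Zariski dense set of values of the other coordinates. Then $V$ has a regular splitting.
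\end{enumerate}
\end{lem}
\begin{proof}
(i) If $\sigma$ is regular, then $\nu$ is the class of the section $\sigma|_{G_m}-\tilde e$ of $H_0$. Conversely, if $\nu$ extends, lift it to a section $x$ of $H_0$ on the Stein manifold $\Delta^n$. The lift $\tilde e+x$ preserves $F$, and together with the regular splitting of $V'$ it gives one of $V$.

(ii) Necessity is clear. Assume (a). The fiber of $(G_m)_0$ at the origin carries two flags: the fibers of the $F^p_0$, and the images of the $(G_m)_\alpha$ for $-1<\alpha\le0$. Choose a basis adapted to both, and extend it to a local frame adapted to the $F_0^p$. Each member of the frame lies in some $F^p_\alpha(G_m)$ with $p$ maximal and $\alpha$ minimal; lift it to $F^p_\alpha(W_m)$. Doing this for all $m$ gives an $F$-splitting near the origin which sends each $G_\alpha$ into $V_\alpha$. By (i) and induction, there is then a regular splitting on the whole disc.

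(iii) By induction $V'$ has a regular splitting. Since $\cQ$ is locally free, the formation of $\cQ$ and $\nu$ commutes with restriction to the discs in question. Let $\xi$ be a section of $\cQ^*$ on $\Delta^n$. By (i) and (ii), the coefficients of the negative powers of $t_j$ in the Laurent series of $\xi(\nu)$ vanish on a Zariski dense set, hence identically. So $\nu$ extends.
\end{proof}

\begin{cor}\label{cor:alldiscs}
Under the hypothesis of Theorem~\ref{main}, $V$ is admissible on $\Delta^*\times\{w\}$ for every $w$ and every coordinate polydisc of $X_{\rm reg}$ in which $U=\Delta^*\times\Delta^{n-1}$.
\end{cor}
\begin{proof}
Let $D_i$ be a component of $X\setminus U$ of codimension one. The points of $D_i$ at which $X$ and $X\setminus U$ are smooth form a connected manifold. Consider those near which $V$ and $\overline V$ have regular splittings and the local monodromy satisfies (c). They form an open subset, which is non-empty and closed by Lemma~\ref{lem:nu}(iii).
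\end{proof}

\section{Purity and the nilpotent orbit theorem}

\subsection{Two estimates for the Deligne splitting}
Both estimates come from the following inequality. The point is that it has no error term involving the Higgs field of $G$.

\begin{prop}\label{prop:key}
There are absolute constants $0<\varepsilon_0\le1$ and $c>0$ with the following property. Let $V$ be a variation on a disc with coordinate $z$, and let $\lambda>0$. At every point where $|\delta|_\lambda\le\varepsilon_0$,
\[
\hess|\delta|_\lambda^2+\lambda^{-1}\beta\ \ge\ c\,\big(|A'|_\lambda^2+|A''|_\lambda^2\big)\,i\,dz\wedge d\bar z .
\]
\end{prop}
\begin{proof}
Replacing $h$ by $h_\lambda$ does not change $\delta$ and $A$, and it divides $\beta$ by $\lambda$. So we may take $\lambda=1$. We work at a point where $|\delta|\le1$. Put
\[
E=|\partial\delta|^2+|\db\delta|^2+|\Theta\delta|^2+|\Theta^*\delta|^2,\qquad
K=E+|A'|^2+|A''|^2+|B'|^2+|B''|^2 .
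\]
The sign $\equiv$ denotes equality up to an error bounded by an absolute constant times $|\delta|K$.

\medskip\noindent\emph{Step 1: we prove that $\langle\db\partial\delta,\delta\rangle\equiv|\Theta^*\delta|^2$.} Applying $\db$ to the first equation in \eqref{eq:gauge} gives
\begin{equation}\label{eq:second}
\db\partial\delta=-\Theta\db\delta+\db B'-\db A'+\big((\db\delta)B'-A'\db\delta\big)+\big(\delta\,\db B'-(\db A')\delta\big).
\end{equation}
We pair each term with $\delta$. The first bracket contributes $\equiv0$. For the second bracket, let $x$ be any endomorphism with $|x|^2\le K$. Since $\Theta$ is a derivation with adjoint $\Theta^*$,
\[
\langle(\Theta x)\delta,\delta\rangle=\langle x\delta,\Theta^*\delta\rangle-\langle x\,\Theta\delta,\delta\rangle\equiv0 .
\]
The same holds with $\delta$ on the other side of $\Theta x$, and with $\Theta^*$ in place of $\Theta$. By Lemma~\ref{lem:structure}(ii), $\db A'$ and $\db B'$ are sums of terms $\Theta x$, terms $\Theta^*x$ and terms of size $O(K)$. So the second bracket also contributes $\equiv0$.

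Next, $\db B'\in\kn_-$ is orthogonal to $\delta\in\Lambda$. Since $\Theta^*\delta\in\{a\le0\}$ and $A''\in\{a\ge0\}$, Lemma~\ref{lem:structure}(ii) gives
\[
\langle\db A',\delta\rangle\equiv\langle A''_{a=0},\Theta^*\delta\rangle=\langle A'',\Theta^*\delta\rangle .
\]
Using the second equation in \eqref{eq:gauge}, we obtain
\[
\langle\db\partial\delta,\delta\rangle\equiv-\langle\db\delta+A'',\Theta^*\delta\rangle\equiv|\Theta^*\delta|^2-\langle B'',\Theta^*\delta\rangle .
\]
The last pairing vanishes, because $B''\in\{b=-1\}$ and $\Theta^*\delta\in\{b\le-2\}$.

\medskip\noindent\emph{Step 2: we compute the Laplacian.} Apply $\partial$ to the second equation in \eqref{eq:gauge} and use the formulas for $\partial A''$ and $\partial B''$. The same argument gives
\[
\langle\partial\db\delta,\delta\rangle\equiv-\langle\partial\delta-B',\Theta\delta\rangle\equiv|\Theta\delta|^2+\langle A',\Theta\delta\rangle=|\Theta\delta|^2,
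\]
since $A'\in\{a=-1\}$ and $\Theta\delta\in\{a\le-2\}$. As $\partial+\db$ is unitary,
\begin{equation}\label{eq:lap}
\frac{\partial^2|\delta|^2}{\partial z\,\partial\bar z}=|\partial\delta|^2+|\db\delta|^2+\langle\partial\db\delta,\delta\rangle+\langle\delta,\db\partial\delta\rangle\equiv E .
\end{equation}

\medskip\noindent\emph{Step 3: we absorb the error.} By \eqref{eq:gauge},
\[
|B'-A'|^2+|B''-A''|^2\le C\big(E+|\delta|^2K\big).
\]
For $k\ge2$, the component $A_k'\in\kg^{-1,1-k}$ is orthogonal to $B'_k\in\kn_-$, and $B_k''\in\kg^{1-k,-1}$ is orthogonal to $A''_k\in\kn_+$. Also $A_1=B_1$. With $E_1=|A_1'|^2+|A_1''|^2$, it follows that $K\le C(E+E_1+|\delta|^2K)$. Thus $K\le C(E+E_1)$ when $|\delta|$ is small. By \eqref{eq:lap},
\[
\frac{\partial^2|\delta|^2}{\partial z\,\partial\bar z}+E_1\ge E+E_1-C|\delta|K\ge cK
\]
when $|\delta|$ is at most a suitable absolute constant $\varepsilon_0$.
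\end{proof}

Let $\partial\Sigma\subset\Sigma$ be compact subsets of a complex manifold. We say that the pair \emph{obeys the maximum principle} if every function which is smooth near $\Sigma$, and whose Levi form is semipositive at each point of $\Sigma$, attains its maximum over $\Sigma$ on $\partial\Sigma$. Besides bordered Riemann surfaces, we need two standard examples:
\begin{itemize}
\item the images of $\overline\Delta$ and $\partial\Delta$ under a continuous map which is holomorphic on $\Delta$;
\item the sets $Y\cap\overline\bB$ and $Y\cap\partial\bB$, where $\bB\subset\bC^n$ is a ball and $Y$ is an analytic subset, without isolated points, of a neighborhood of $\overline\bB$.
\end{itemize}
The following statement contains Theorem~\ref{max}.

\begin{thm}\label{thm:max}
Let $(\Sigma,\partial\Sigma)$ obey the maximum principle. Let $V$ be a variation of rank $r$ near $\Sigma$, and let $\varphi$ be a smooth function near $\Sigma$ with $\hess\varphi=\beta$. Then
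\[
\varepsilon_0^2\max_\Sigma\tau\le r^2\max_{\partial\Sigma}\tau+\osc_\Sigma\varphi .
\]
\end{thm}
\begin{proof}
We may assume that $\delta$ does not vanish identically on $\Sigma$. Then $\max_\Sigma|\delta|_\lambda$ is continuous in $\lambda$ and decreases from $\infty$ to $0$. Choose $\lambda$ for which it equals $\varepsilon_0$. On $\Sigma$ we then have $\tau\le\lambda$. Since at most $r^2$ of the $\delta_k$ are non-zero, we also have $|\delta|^2_\lambda\le r^2\tau/\lambda$. By Proposition~\ref{prop:key}, the Levi form of $|\delta|_\lambda^2+\varphi/\lambda$ is semipositive at each point of $\Sigma$. Therefore
\[
\varepsilon_0^2=\max_\Sigma|\delta|^2_\lambda\le\frac1\lambda\Big(r^2\max_{\partial\Sigma}\tau+\osc_\Sigma\varphi\Big).
\]
This bounds $\lambda$, and hence $\max_\Sigma\tau$.
\end{proof}

The second estimate is a Schwarz lemma. Norms of forms and masses refer here to the Euclidean metric.

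\begin{lem}\label{lem:schwarz}
Let $V$ be a variation on $\Delta^n$ and let $\lambda>0$. Assume that $\tau\le\lambda$ on $\Delta^n$ and that the mass of $\beta$ is at most $\lambda$. Then $|A|_\lambda\le C$ on $\frac12\Delta^n$, where $C$ depends only on $n$ and the Hodge numbers.
\end{lem}
\begin{proof}
After multiplying $\lambda$ by a constant, we have $|\delta|_\lambda\le\varepsilon_0$ everywhere. We replace $h$ by $h_\lambda$ and drop the subscript. Integrating the inequality of Proposition~\ref{prop:key} against a cut-off function, in each coordinate direction, bounds the $L^2$-norm of $A$ on $\frac78\Delta^n$.

Choose flat frames of the $G_m$ which are orthonormal at the origin. By Theorem~\ref{thm:pure}(i), on $\frac78\Delta^n$ the Higgs field is bounded and $h$ is comparable with the constant metric in these frames. Let $v_k$ be the vector formed by the matrix entries of the $(1,0)$-part of $A_k$ and the complex conjugates of the entries of its $(0,1)$-part. The first line of Lemma~\ref{lem:structure}(ii), for all pairs of coordinates, gives
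\[
|\db v_k|\le C\Big(|v_k|+\sum_{0<j<k}|v_j||v_{k-j}|\Big),
\]
where $\db$ is now the ordinary operator. By induction on $k$, we have $|\db v_k|\le C(|v_k|+1)$ on a slightly smaller polydisc.

The Bochner--Martinelli formula expresses $\chi v_k$, for a cut-off function $\chi$, as the convolution of $\db(\chi v_k)$ with a kernel of size $|z|^{1-2n}$. By Young's inequality, an $L^p$-bound for $v_k$ thus gives an $L^q$-bound on a smaller polydisc, with $1/q=1/p-1/(4n)$. Starting from $p=2$, we reach $q=\infty$ after $2n$ steps.
\end{proof}

\subsection{The case of one variable}

\begin{thm}\label{thm:onevar}
A variation $V$ on $\Delta^*$ is admissible if and only if, near the origin, $\tau=O(y)$ and $\beta$ has finite mass. In this case the map
\begin{equation}\label{eq:norm}
s\colon(G,h_y)\longrightarrow(V^\nabla,\|\cdot\|_y)
\end{equation}
and its inverse are bounded on strips, where $\|\cdot\|_y$ is defined by the relative monodromy filtration $M$.
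\end{thm}
\begin{proof}
By Theorem~\ref{thm:pure}(iii), the metrics $h_y$ and $\|\cdot\|_y^2$ on $G$ are mutually bounded on strips. In Steps 1--3 we assume that $V$ is admissible. In Steps 4 and 5 we prove the converse.

\medskip\noindent\emph{Step 1: a splitting of the limit.} Let $\sigma$ be a regular splitting. By the definition of $\Hom(G,V)_0$, we have $e^{zN}\sigma(z)e^{-zN}=\sigma_0+O(e^{-\eta y})$ for some $\eta>0$ and a splitting $\sigma_0\colon G^\nabla\to V^\nabla$. Define $\Flim$ on $V^\nabla$ as the image of $\Flim$ under $\sigma_0$. Let $\kappa(z)$ be the direct sum of the operators \eqref{eq:kappa} for the $G_m$. Then the Hodge filtration of $V$ is
\[
F(z)=e^{-zN}\tilde\kappa(z)\Flim,\qquad\tilde\kappa(z)=e^{zN}\sigma(z)e^{-zN}\kappa(z)\sigma_0^{-1}=1+O(e^{-\eta y}).
\]
The operator $\tilde\kappa$ preserves $W$ and induces $\kappa$ on $G^\nabla$.

Any $v\in\Flim^p$ is the limit of a holomorphic section $v(z)$ of $e^{zN}F^p(z)$, and $dv/dz\to0$ by Cauchy's estimate. Transversality says that $dv/dz-Nv(z)\in e^{zN}F^{p-1}(z)$. Hence $N\Flim^p\subset\Flim^{p-1}$.

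We claim that some splitting $s_0\colon G^\nabla\to V^\nabla$ preserves both $\Flim$ and $M$. The argument is modeled on Deligne's in the appendix to \cite{SZ85}. Use the notation \eqref{eq:ind}, and assume the claim for $V'$. It identifies $(H^\nabla,\Flim,M)$ with the direct sum of the limits of the variations $\Hom(G_m,G_{m'})$, which have negative weights. With respect to this decomposition $N$ is triangular. By Theorem~\ref{thm:pure}(iv), the map
\begin{equation}\label{eq:inj}
N\colon\Gr^p_{\Flim}\Gr^M_jH^\nabla\longrightarrow\Gr^{p-1}_{\Flim}\Gr^M_{j-2}H^\nabla
\end{equation}
is therefore injective for $j\ge0$.

Choose a lift $e_F$ preserving $\Flim$ and a lift $e_M$ preserving $M$, and put $x=e_F-e_M\in H^\nabla$. Then $Nx\in\Flim^{-1}+M_{-2}$. Suppose that $x\in M_j$ with $j\ge1$. The class of $Nx$ in $\Gr^M_{j-2}$ lies in $\Flim^{-1}$, so \eqref{eq:inj} gives $x\in\Flim^0+M_{j-1}$. Changing $e_F$ by an element of $\Flim^0H^\nabla$, we get $x\in M_{j-1}$. After finitely many steps $x\in M_0$, and then $e_F$ preserves $M$. This proves the claim.

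\medskip\noindent\emph{Step 2: the bounds on $s$ and $\tau$.} The map
\[
\hat\sigma(z)=e^{-zN}\,\tilde\kappa(z)\,s_0\,\kappa(z)^{-1}e^{zN}
\]
is an $F$-splitting at $z$. For the norms $\|\cdot\|_y$, the operator $N$ has norm $O(1/y)$. So each factor of $\hat\sigma$ is bounded on strips, together with its inverse. The same construction for $\overline V$ gives an $\bar F$-splitting $\hat\sigma'$ with these properties. Thus $g=\hat\sigma^{-1}\hat\sigma'$ satisfies $|g|_y=O(1)$. By Lemma~\ref{lem:factor}, the norms $|u|_y$ and $|g_+^{\pm1}|_y$ are bounded. The first bound gives $\tau=O(y)$. The second shows that $s=\hat\sigma g_+$ and its inverse are bounded as maps \eqref{eq:norm}.

\medskip\noindent\emph{Step 3: the mass of $\beta$.} The subquotients $W_m/W_{m-2}$ inherit the regular splittings and the filtration $M$, so they are admissible. We may therefore assume that $V$ has only the weights $m$ and $m-1$. Then $H$ is pure of weight $-1$, and $N\colon M_0H^\nabla\to M_{-2}H^\nabla$ is surjective. Hence there is a lift $e$ which preserves $M$ and satisfies $Ne=0$. After projecting to the $T_s$-invariants, $e$ is a single-valued flat section.

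The section $x=s|_{G_m}-e$ of $H$ satisfies $\nabla x=A_1$. By Step 2, $|x|_y$ is bounded, that is, $|x|^2=O(y)$. Let $I(Y)$ be the integral of $\beta$ over the annulus $1\le y\le Y$. Since $\beta=d(-iQ(x,A_1))$, Stokes' formula and the Cauchy--Schwarz inequality give
\[
I(Y)\le C+C\big(Y\,I'(Y)\big)^{1/2}.
\]
If $I$ were unbounded, we would get $(1/I)'\le-c/Y$ for large $Y$. This is impossible because $1/I>0$.

\medskip\noindent\emph{Step 4: conditions \textup{(a)} and \textup{(b)}.} Assume from now on that $\tau=O(y)$ and that $\beta$ has finite mass. These hypotheses pass to $V'$, so by induction $V'$ is admissible. On the disc of center $z$ and radius $y/2$ in the half-plane, both $\tau$ and the mass of $\beta$ are $O(y)$. Lemma~\ref{lem:schwarz} and Theorem~\ref{thm:pure}(i) give
\begin{equation}\label{eq:pointwise}
|A|_y+|\theta|=O(1/y)
\end{equation}
with respect to $|dz|$. For a non-zero flat section $v$ of $V$, the gradient of $\log|s^{-1}v|_y$ is therefore $O(1/y)$. So in flat frames $s$ grows at most like a power of $y$ on strips.

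Let $\nu$ be as in \eqref{eq:nu}, and let $\xi$ be a section of $\cQ^*\subset(H_0)^*$. In flat frames, $\tilde e$ grows at most like a power of $y$, and $\xi=O(|t|^{-\gamma})$ for some $\gamma<1$. The holomorphic function $\xi(\nu)=\xi(s|_{G_m}-\tilde e)$ is thus $o(|t|^{-1})$, and it extends to the origin. By Lemma~\ref{lem:nu}, $V$ satisfies (a). The same argument for $\overline V$ gives (b).

\medskip\noindent\emph{Step 5: condition \textup{(c)}.} Choose a $T_s$-invariant lift $e\colon G_m^\nabla\to V^\nabla$. Then $Ne\in H^\nabla$. If $Ne\in NH^\nabla+M_{-2}H^\nabla$, we can change $e$ so that $Ne\in M_{-2}H^\nabla$. The filtration $M_jV'^\nabla\oplus e(M_jG_m^\nabla)$ then satisfies (c).

Otherwise there is a linear form $\xi$ on $H^\nabla$ which vanishes on $NH^\nabla+M_{-2}H^\nabla$ and has $\xi(Ne)=1$. We may take it to be $T_s$-invariant. Since it vanishes on $M_{-2}$, we have $|\xi(x)|\le Cy^{1/2}\|x\|_y$ for $x\in H^\nabla$. Consider the function $\phi(z)=\xi(s(z)|_{G_m}-e)$. As $s(z+2\pi i)=T^{-1}s(z)$ and $\xi$ is $T$-invariant,
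\[
\phi(z+2\pi i)-\phi(z)=\xi(T^{-1}e-e)=-2\pi i .
\]
On the other hand $d\phi=\xi(sA|_{G_m})$. Step 2 for $V'$ and \eqref{eq:pointwise} give $|d\phi|=O(y^{-1/2})$ on strips. This is a contradiction.
\end{proof}

It follows that admissibility on $\Delta^*$ is stable under direct sums, direct summands, and pullback and pushforward by $t\mapsto t^k$.

\subsection{Proof of Theorem~\ref{main}}
We first treat an arbitrary hypersurface in a smooth space.

\begin{prop}\label{prop:smooth}
Let $f\not\equiv0$ be a holomorphic function on a domain $X\subset\bC^n$ with $|f|<1$. Put $D=\{f=0\}$ and $\rho=-\log|f|$. Let $V$ be a variation on $X\setminus D$ satisfying the hypothesis of Theorem~\ref{main}. Then every point of $D$ has a neighborhood in $X$ carrying a plurisubharmonic function $\varphi$ such that, outside $D$,
\[
\hess\varphi=\beta\qquad\text{and}\qquad|\varphi|+\tau\le C\rho .
\]
Moreover $V$ is admissible on $X$.
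\end{prop}
\begin{proof}
Let $Z$ be the singular locus of the reduced hypersurface $D$.

\medskip\noindent\emph{Step 1: a family of discs.} Take coordinates $(t,w)\in\Delta\times\Delta^{n-1}$ centered at a point of $D\setminus Z$, with $D=\{t=0\}$. For $k\ge1$, consider the set of $w$ such that, on $\{y\ge1\}\times\{w\}$, we have $\tau\le ky$ and $\int\beta\le k$. These sets are closed. By Corollary~\ref{cor:alldiscs} and Theorem~\ref{thm:onevar} they cover $\Delta^{n-1}$. By Baire's theorem one of them contains a non-empty open set $\Omega\Subset\Delta^{n-1}$.

Fix $w_0\in\Omega$. There is an arc $J\subset\partial\Delta$ around $1$ such that $\zeta w_0+w\in\Omega$ for $\zeta\in J$ and small $w$. Choose a function $\psi$, continuous on $\overline\Delta$ and holomorphic on $\Delta$, with $\operatorname{Re}\psi\ge0$, $\operatorname{Re}\psi=0$ on $\partial\Delta\setminus J$, and $\psi(0)=1$. For $|t_0|=e^{-1}$, $c\ge0$ and small $w$, consider the disc
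\begin{equation}\label{eq:discs}
\overline\Delta\ni\zeta\longmapsto\big(t_0e^{-c\psi(\zeta)},\ \zeta w_0+w\big).
\end{equation}
These discs avoid $D$ and stay in a fixed compact subset of $\Delta^n$. On each of them $1\le y\le C(1+c)$, and $y=1+c$ at the center. Every boundary point either has $y=1$ or lies over $\Omega$. The centers fill the complement of $D$ in a neighborhood of the origin.

\medskip\noindent\emph{Step 2: $\beta$ extends to $X$ as a closed positive current.} The manifold $\Delta^*\times\Delta^{n-1}$ is Stein and has no second cohomology. So $\beta=\hess\varphi_0$ on it for a smooth function $\varphi_0$. Let $\varphi_1$ be the average of $\varphi_0$ under the rotations of $t$. It is plurisubharmonic, hence convex in $y$. For $w\in\Omega$ its slope in $y$ is uniformly bounded above, because $\int\beta\le k$. The maximum principle on the discs \eqref{eq:discs} now gives $\varphi_1\le Cy$ near the origin. Thus $\varphi_1+C\log|t|$ extends plurisubharmonically across $D$, and $\hess\varphi_1$ has finite mass near the origin. As this form is the average of $\beta$, the same is true of $\beta$.

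By Skoda's theorem \cite{Sko82}, the extension of $\beta$ by zero is a closed positive current on $X\setminus Z$. A closed positive $(1,1)$-current extends, as a closed positive current, across any analytic set of codimension at least two \cite{Har74}. So near each point of $X$ there is a plurisubharmonic function $\varphi\le0$ with $\hess\varphi=\beta$ outside $D$. It is smooth outside $D$.

\medskip\noindent\emph{Step 3: we prove that $\varphi\ge-C\rho$ locally.} Let $\mu$ be an embedded resolution of $D$. Since $\mu$ is proper, we may work in a chart $\Delta^n$ in which $\mu^{-1}(D)=\{t_1\cdots t_\ell=0\}$. We omit $\mu$ from the notation. Near the origin, $\rho$ is comparable with $y_1+\dots+y_\ell$. The mean of $\varphi$ over $\{|t_j|=e^{-y_j}\}\times\frac12\Delta^{n-\ell}$ is a convex function of $(y_1,\dots,y_\ell)$, so it is bounded below by an affine function.

Given $(z,w)$ with all $y_j\ge4$ and $w\in\frac14\Delta^{n-\ell}$, let $P$ be the polydisc in the universal cover with this center, with radius $y_j/2$ in the variable $z_j$ and radius $1/4$ in the other variables. Since $\varphi\le0$, the mean of $|\varphi|$ over $P$ is at most $C\rho$, where $\rho$ is evaluated at the center. Rescale $P$ to the unit polydisc. Integration by parts against a cut-off function gives
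\begin{equation}\label{eq:mass}
\text{the mass of $\beta$ on $\tfrac12P$ is at most $C\rho$.}
\end{equation}
Apply Lemma~\ref{lem:schwarz} to the variations $W_m/W_{m-2}$, for which $\tau=0$. It gives $|A_1|^2\le C\rho$ on $\frac14P$. So the Laplacian of $\varphi$ is at most $C\rho$ there. Comparing $\varphi(z,w)$ with its mean over a small ball, we get $\varphi(z,w)\ge-C\rho$.

\medskip\noindent\emph{Step 4: we prove that $\tau\le C\rho$ near each point of $D\setminus Z$.} Take the chart of Step 1 inside the domain of $\varphi$. On the boundary of a disc \eqref{eq:discs} we have $\tau\le C(1+c)$. By Step 3, the oscillation of $\varphi$ on the disc is at most $C(1+c)$. Theorem~\ref{thm:max} gives $\tau\le C(1+c)=Cy$ at the center.

\medskip\noindent\emph{Step 5: we prove that $\tau\le C\rho$ near each point $x\in Z$.} Since $\dim Z\le n-2$, there are a linear map $L\colon\bC^n\to\bC^{n-2}$ and a small ball $\bB$ around $x$ such that $Z\cap\{L=L(x)\}\cap\overline\bB=\{x\}$. We may assume that $|\varphi|\le C\rho$ on $\overline\bB\setminus D$. The compact set $D\cap\{L=L(x)\}\cap\partial\bB$ does not meet $Z$. By Step 4 it has a neighborhood $O$ such that $\tau\le C\rho$ on $O\setminus D$.

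For $x'\notin D$ close to $x$, put
\[
Y=\{f=f(x'),\ L=L(x')\}.
\]
This set is defined by $n-1$ equations, so it has no isolated point. It avoids $D$, the function $\rho$ is constant on it, and $Y\cap\partial\bB\subset O$. Theorem~\ref{thm:max}, applied to $Y\cap\overline\bB$, gives $\tau(x')\le C\rho(x')$ with $C$ independent of $x'$.

\medskip\noindent\emph{Step 6: admissibility.} Let $\iota\colon\Delta\to X$ be holomorphic with $\iota(\Delta^*)\cap D=\emptyset$. Near the origin $\rho\circ\iota=O(y)$, hence $\tau\circ\iota=O(y)$. The function $\varphi\circ\iota$ is subharmonic near the origin, so $\iota^*\beta$ has finite mass there. By Theorem~\ref{thm:onevar}, $\iota^*V$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a graded polarization. By Corollary~\ref{cor:alldiscs} the hypothesis passes to open subsets of $X$, and the conclusion is local. So we may assume that there is a finite surjective map $\pi\colon X\to\Delta^n$, and a hypersurface $D=\{f=0\}\subset\Delta^n$ containing $\pi(X\setminus U)$ and the branch locus. The direct image $\pi_*V$ is a variation on $\Delta^n\setminus D$.

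Consider a general point of a component of $D$. Since $X$ is normal, it is smooth at each preimage of this point. There $\pi$ has the form $(t,w)\mapsto(t^k,w)$, and $X\setminus U$ is either empty or equal to $\{t=0\}$. By Corollary~\ref{cor:alldiscs}, the restriction of $\pi_*V$ to a transversal disc is a direct sum of pushforwards of admissible variations, so it is admissible. By Proposition~\ref{prop:smooth}, $\pi_*V$ is admissible on $\Delta^n$.

Let $\iota\colon\Delta\to X$ be holomorphic with $\iota(\Delta^*)\subset U$. If $f\circ\pi\circ\iota\not\equiv0$, then near the origin $\iota^*V$ is a direct summand of $(\pi\circ\iota)^*\pi_*V$. It is therefore admissible.

To treat the remaining discs, shrink $X$ and choose a resolution $\mu\colon\widetilde X\to X$ which is an isomorphism over $U$ and such that $\widetilde X\setminus U$ is a normal crossing divisor. The function $f\circ\pi\circ\mu$ does not vanish identically on a general disc transversal to a component of this divisor. By the previous paragraph, $V$ satisfies the hypothesis of Theorem~\ref{main} on $\widetilde X$. By Proposition~\ref{prop:smooth} it is admissible on $\widetilde X$. Every $\iota$ lifts to $\widetilde X$, since $\mu$ is a proper modification. This proves the theorem.
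\end{proof}

\subsection{On the nilpotent orbit theorem}

\begin{proof}[Proof of Theorem~\ref{orbit}]
(i) By Corollary~\ref{cor:alldiscs} and Lemma~\ref{lem:nu}(iii), $V$ has a regular splitting. This is the required isomorphism. Local freeness then follows from Theorem~\ref{thm:pure}(ii). In the frame $\exp(-\sum z_jR_j)v$ of $V_\alpha$, the subbundles $F^p_\alpha$ are given by the flag $\Psi$, which is therefore holomorphic on $\Delta^n$.

(ii) In the same frame $\nabla=d-\sum R_j\,dt_j/t_j$. By continuity, the operators $t_j\partial/\partial t_j-R_j$ and $\partial/\partial w_k$ send $F^p_\alpha$ into $F^{p-1}_\alpha$ on all of $\Delta^n$. Setting $t=0$, we see that $R_j\Psi^p(0,w)\subset\Psi^{p-1}(0,w)$ and that $w\mapsto\Psi(0,w)$ is horizontal. Since the $R_j$ commute, (ii) follows.

(iii) By Theorem~\ref{main}, the pullback of $V$ by $t\mapsto(\frac12t^{a_1},\dots,\frac12t^{a_\ell},0)$ is admissible. Its nilpotent operator is $\sum a_jN_j$.

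(iv) Proposition~\ref{prop:smooth} gives $\tau\le C\rho$, which is the bound on $\delta_k$. On the polydiscs $P$ of Step 3 of its proof, $\rho$ varies by a bounded factor, and the rescaled Euclidean metric is comparable with $\omega_P$. By \eqref{eq:mass}, Lemma~\ref{lem:schwarz} applies to $V$ on $\frac12P$ with $\lambda=C\rho$. This gives the bound on $A_k$.

Finally, $|A|_\rho$, $|\theta|$ and $|d\log\rho|$ are now bounded with respect to $\omega_P$. Hence so is the gradient of $\log|s^{-1}v|_\rho$, for every non-zero flat section $v$. On strips, the norm $|s^{-1}v|_h$ is thus comparable with a fixed norm on $V^\nabla$ up to powers of $\rho$. The description of $V_\alpha$ follows from its description by growth on strips.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{koecher}]
The hypothesis of Theorem~\ref{main} is empty, so the variation is admissible on $X$. It is then admissible on a projective resolution of $X$ on which the complement of $U$ is a simple normal crossing divisor. By Theorem~\ref{orbit}(i), the sheaves $F^p_0$ are subbundles of the Deligne extension $V_0$ on this resolution. They are algebraic by GAGA.
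\end{proof}

\begin{thebibliography}{BBKT24}

\bibitem[BBKT24]{BBKT24} B.~Bakker, Y.~Brunebarbe, B.~Klingler and J.~Tsimerman, \emph{Definability of mixed period maps}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[BE14]{BE14} P.~Brosnan and F.~El Zein, \emph{Variations of mixed Hodge structure}, in: Hodge Theory, Princeton Univ. Press, 2014. arXiv:1302.5814.

\bibitem[BP13]{BP13} P.~Brosnan and G.~Pearlstein, \emph{On the algebraicity of the zero locus of an admissible normal function}, Compos. Math. \textbf{149} (2013), 1913--1962.

\bibitem[BPS10]{BPS10} P.~Brosnan, G.~Pearlstein and C.~Schnell, \emph{The locus of Hodge classes in an admissible variation of mixed Hodge structure}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010). arXiv:1002.4422.

\bibitem[Del94]{Del94} P.~Deligne, \emph{Structures de Hodge mixtes r\'eelles}, in: Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 1, Amer. Math. Soc., 1994, 509--514.

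\bibitem[Den23]{Den23} Y.~Deng, \emph{On the nilpotent orbit theorem of complex variations of Hodge structure}, Forum Math. Sigma \textbf{11} (2023).

\bibitem[Hai13]{Hai13} R.~Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, in: Handbook of Moduli, Vol.~I, International Press, 2013, 527--578.

\bibitem[Har74]{Har74} R.~Harvey, \emph{Removable singularities for positive currents}, Amer. J. Math. \textbf{96} (1974), 67--78.

\bibitem[HP15]{HP15} T.~Hayama and G.~Pearlstein, \emph{Asymptotics of degenerations of mixed Hodge structures}, Adv. Math. \textbf{273} (2015). arXiv:1403.1971.

\bibitem[KP03]{KP03} A.~Kaplan and G.~Pearlstein, \emph{Singularities of variations of mixed Hodge structure}, Asian J. Math. \textbf{7} (2003). arXiv:math/0007040.

\bibitem[Kas86]{Kas86} M.~Kashiwara, \emph{A study of variation of mixed Hodge structure}, Publ. Res. Inst. Math. Sci. \textbf{22} (1986), 991--1024.

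\bibitem[KNU08]{KNU08} K.~Kato, C.~Nakayama and S.~Usui, \emph{${\rm SL}(2)$-orbit theorem for degeneration of mixed Hodge structure}, J. Algebraic Geom. \textbf{17} (2008), 401--479.

\bibitem[Moc15]{Moc15} T.~Mochizuki, \emph{Mixed twistor $\mathcal D$-modules}, Lecture Notes in Math. \textbf{2125}, Springer, 2015. arXiv:1104.3366.

\bibitem[Pea01]{Pea01} G.~Pearlstein, \emph{Degenerations of mixed Hodge structure}, Duke Math. J. \textbf{110} (2001). arXiv:math/0002030.

\bibitem[PP19]{PP19} G.~Pearlstein and C.~Peters, \emph{Differential geometry of the mixed Hodge metric}, Comm. Anal. Geom. \textbf{27} (2019). arXiv:1407.4082.

\bibitem[SS22]{SS22} C.~Sabbah and C.~Schnell, \emph{Degenerating complex variations of Hodge structure in dimension one}, arXiv:2206.08166.

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

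\bibitem[Sch73]{Sch73} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Sko82]{Sko82} H.~Skoda, \emph{Prolongement des courants, positifs, ferm\'es de masse finie}, Invent. Math. \textbf{66} (1982), 361--376.

\bibitem[SZ85]{SZ85} J.~Steenbrink and S.~Zucker, \emph{Variation of mixed Hodge structure. I}, Invent. Math. \textbf{80} (1985), 489--542.

\end{thebibliography}

\end{document}
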